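\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}

\title[The local graphical theorem for self-shrinkers]{A Short Proof of the Local Graphical Theorem for Self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of L. Wang's local graphical theorem for self-shrinkers in $\RR^3$. It rests on a length--area estimate for the level curves of the longitude of the Gauss map. The graphical radius is explicit, and the required bounds on the mean curvature and on the distance to the origin involve only absolute constants.
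\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a smooth surface in $\RR^3$ with position vector $\xx$, unit normal $\nn$, second fundamental form $A$ and mean curvature $H=\dive\nn$. One says that $\Sigma$ is a \textit{self-shrinker} when
\begin{equation}\label{eqn:shrinker}
H=\frac12\la\xx,\nn\ra.
\end{equation}

The surfaces $\sqrt{-t}\,\Sigma$, $t<0$, then move by mean curvature, and such solutions model the singularities of the flow; see \cite{Hu} and \cite{I}. Ilmanen \cite{I} conjectured that the ends of an embedded self-shrinker are asymptotically conical or cylindrical, and Wang \cite{Wa2} proved this for self-shrinkers of finite topology. A key step in that work is a graphical property of self-shrinkers far from the origin, which first appeared as \cite[Theorem 1.3]{Wa1}. We give a short proof of it, with explicit constants.

Write $B_r(\xx_0)$ for the open Euclidean ball of radius $r$ about $\xx_0$.

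\begin{theorem}\label{thm:main}
For $\kappa_0>0$ and $\delta_0\in(0,1)$, set
\begin{equation}\label{eqn:constants}
\epsilon_0=\frac1{10},\qquad R_0=24,\qquad
r_0=\frac16\exp\left(-\frac{100\,\kappa_0(\kappa_0+4\pi)}{\delta_0^2}\right).
\end{equation}
Let $|\xx_0|\geq R_0$, and let $\Sigma$ be a self-shrinker through $\xx_0$ which is properly embedded in $B_1(\xx_0)$, with $\partial\Sigma\subset\partial B_1(\xx_0)$. Assume that
\begin{equation}\label{eqn:mc}
\abs{H(\xx)}<\epsilon_0\abs{\xx}\quad\mbox{on $\Sigma$},\quad\mbox{and}
\end{equation}
\begin{equation}\label{eqn:totalcurv}
\int_\Sigma\abs{A}^2d\HH^2<\kappa_0.
\end{equation}
Then the component of $\Sigma\cap B_{r_0}(\xx_0)$ through $\xx_0$ is the graph, over a subset of $T_{\xx_0}\Sigma$, of a smooth function $u$ with $|\nabla u|<\delta_0$.
\end{theorem}

The proof in \cite{Wa1} starts from a pointwise curvature estimate at scale $|\xx_0|^{-1}$. It then enlarges the graphical region by an induction on scales, using interior estimates for mean curvature flow at each step. A revised form of this bootstrap is used for \cite[Theorem 1.4]{Wa2}, where $|A|$ replaces $|H|$ in \eqref{eqn:mc}. Since $|H|\leq\sqrt2\,|A|$, that version also follows from Theorem \ref{thm:main}. These are the only earlier proofs known to us, and in both of them $\epsilon_0$ and $R_0$ depend on $\kappa_0$ and $\delta_0$.

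The proof below uses no elliptic or parabolic estimates, no iteration and no blow-up. The idea is that \eqref{eqn:mc} keeps the Gauss map away from two antipodal points, so that it has a longitude $\theta\colon\Sigma\to\RR/2\pi\ZZ$. We observe that $\theta$ has no closed regular level curves near $\xx_0$. Hence, if $\theta$ oscillates on a very small ball, many level curves run from that ball out to a fixed distance, and this costs more total curvature than \eqref{eqn:totalcurv} allows.

The ingredients have the following sources. Equation \eqref{eqn:div} for $\theta$ is due to Ding--Xin--Yang \cite[Section 3]{DXY}, who used it to prove a Bernstein theorem for complete self-shrinkers. Maps into a sphere that omit a subsphere of codimension two were studied earlier, in the harmonic case, by Solomon \cite{S}, whose work also shows the role of null-homotopy. The length--area argument is a form of Lebesgue's continuity estimate for monotone functions of finite Dirichlet energy \cite{L}. The area bound in Lemma \ref{lem:area} goes back to Fiala \cite{F} and Hartman \cite{Ha}. We prove what we need of these results. Apart from Sard's theorem, the coarea formula and basic Riemannian geometry, we quote only Hopf's Umlaufsatz \cite{Ho}: the unit normal of a smooth simple closed plane curve has degree $\pm1$.

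\section{Proof of Theorem \ref{thm:main}}
There are three steps. Lemma \ref{lem:level} shows that the level curves of $\theta$ leave a ball of fixed size, Lemma \ref{lem:area} controls the area of geodesic annuli, and Lemma \ref{lem:osc} combines the two to bound the oscillation of $\theta$. The theorem follows by varying the axis about which the longitude is taken.

Throughout, $\Sigma$ is as in Theorem \ref{thm:main}, with its boundary removed. Thus $\Sigma\cap\bar B_r(\xx_0)$ is compact for $r<1$. A properly embedded surface in a ball is two-sided, so $\nn$ is globally defined. Let $\rho$ be the geodesic distance from $\xx_0$ in $\Sigma$, and let $\BB_r=\{\rho<r\}$. As $\rho(\xx)\geq|\xx-\xx_0|$, the sets $\{\rho\leq r\}$ are compact for $r<1$.

Call a nonzero vector $\vv\in\RR^3$ \textit{admissible} if
\begin{equation}\label{eqn:admissible}
\abs{\la\nn,\vv\ra}\leq\frac23\abs{\vv}\quad\mbox{on $\Sigma$}.
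\end{equation}
Given such a vector, rotate the coordinates about the origin so that the third axis points along $\vv$, and write
\begin{equation}
\nn=(n_1,n_2,n_3)=(w\cos\theta,\,w\sin\theta,\,n_3),\qquad w=\sqrt{1-n_3^2}>\frac1{\sqrt2}.
\end{equation}
This defines a smooth map $\theta\colon\Sigma\to\RR/2\pi\ZZ$, the \textit{longitude about $\vv$}. Since $w^2|\nabla\theta|^2\leq|\nabla n_1|^2+|\nabla n_2|^2\leq|A|^2$, we have
\begin{equation}\label{eqn:energy}
\abs{\nabla\theta}^2\leq2\abs{A}^2.
\end{equation}
The Codazzi equation gives $\Delta\nn=\nabla H-|A|^2\nn$, and differentiating \eqref{eqn:shrinker} gives $\nabla H=\frac12d\nn(\xx^\top)$. Therefore
\[
\dive\left(\e^{-|\xx|^2/4}\nabla n_i\right)=-\e^{-|\xx|^2/4}\abs{A}^2n_i;
\]
cf. \cite[Theorem 5.2]{CM}. As $w^2\nabla\theta=n_1\nabla n_2-n_2\nabla n_1$, it follows that
\begin{equation}\label{eqn:div}
\dive X=0,\quad\mbox{where}\quad X=\e^{-|\xx|^2/4}w^2\nabla\theta.
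\end{equation}

The first lemma is the main point of the proof.

\begin{lemma}\label{lem:level}
Let $\theta$ be the longitude about an admissible vector $\vv$, and let $t$ be a regular value of $\theta$. Then no component of $\theta^{-1}(t)$ is contained in $B_{1/3}(\xx_0)$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is such a component. It is compact by properness, so it is a smooth closed curve. Along $\gamma$ the field $X$ is normal to $\gamma$ and never vanishes, so its flux across $\gamma$ is not zero. By \eqref{eqn:div}, this flux is the integral over $\gamma$ of a closed $1$-form on $\Sigma$, namely the contraction of the area form with $X$. We obtain a contradiction by showing that $\gamma$ is contractible in $\Sigma$.

The height function $h=\la\xx-\xx_0,\vv\ra/|\vv|$ satisfies $|\nabla h|=w>1/2$ on $\Sigma$. Let $\Phi_s$ be the flow of $\nabla h/|\nabla h|^2$. It increases $h$ at unit rate and moves points with speed less than $2$. By properness, $\Phi_s(\xx)$ is therefore defined for $\xx\in\gamma$ and $|s|\leq1/3$. Since $|h|<1/3$ on $\gamma$, the maps
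\[
\xx\mapsto\Phi_{-\tau h(\xx)}(\xx),\qquad0\leq\tau\leq1,
\]
deform $\gamma$ within $\Sigma$ to a loop $\gamma'$ lying in a single component $\sigma$ of the slice $\Sigma\cap\{h=0\}$.

Now $\sigma$ is a smooth embedded curve in the plane $\{h=0\}$, and $(\cos\theta,\sin\theta,0)$ is its unit normal in that plane. If $\sigma$ is an open arc, then $\gamma'$ is contractible. If $\sigma$ is closed, then $\theta|_\sigma$ has degree $\pm1$ by the Umlaufsatz. But $\theta$ has degree zero along $\gamma'$, because it is constant along the homotopic loop $\gamma$. So $\gamma'$ winds zero times around $\sigma$, and is again contractible.
\end{proof}

Theorem \ref{thm:main} assumes no area bound. In geodesic balls, however, the total curvature supplies one.

\begin{lemma}\label{lem:area}
If $0<a<b<1$, then
\begin{equation}
\int_{\{a<\rho<b\}}\rho^{-2}\,d\HH^2\leq\left(2\pi+\frac{\kappa_0}2\right)\log\frac ba.
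\end{equation}
\end{lemma}

\begin{proof}
Since closed geodesic balls about $\xx_0$ of radius less than $1$ are compact, we may use geodesic polar coordinates $(s,\phi)$ on $\BB_1$. Let $c(\phi)$ be the supremum of those $s<1$ for which the geodesic with initial direction $\phi$ is minimizing on $[0,s]$. The exponential map takes $\{0<s<c(\phi)\}$ injectively onto a subset of full measure in $\BB_1$. There $\rho=s$, and the area element is $J\,ds\,d\phi$ with $J>0$.

The Gauss curvature $K$ is at least $-|A|^2/2$, so the Jacobi equation gives
\[
\partial_s^2J=-KJ\leq\frac12\abs{A}^2J,\qquad J(0,\phi)=0,\qquad\partial_sJ(0,\phi)=1.
\]
Integrating twice, we find that for $s<c(\phi)$,
\[
J(s,\phi)\leq s\,m(\phi),\quad\mbox{where}\quad m(\phi)=1+\frac12\int_0^{c(\phi)}\abs{A}^2J\,ds.
\]
Hence the integral in the lemma is at most $\log(b/a)\int_0^{2\pi}m\,d\phi$. Finally, \eqref{eqn:totalcurv} gives $\int_0^{2\pi}m\,d\phi\leq2\pi+\kappa_0/2$.
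\end{proof}

Comparing the length of the level curves with this area bound, we get a modulus of continuity. For $0<r<1/3$, put
\begin{equation}
\omega(r)=\left(\frac{\kappa_0(\kappa_0+4\pi)}{\log\frac1{3r}}\right)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:osc}
If $\vv$ is admissible and $0<r<1/3$, then
\begin{equation}
\abs{\la\nn(\xx)\times\nn(\xx_0),\vv\ra}\leq\omega(r)\abs{\vv}\quad\mbox{for all $\xx\in\BB_r$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be the longitude about $\vv$, and set $\Omega=\{r<\rho<1/3\}$ and $L=\log\frac1{3r}$. The image $I=\theta(\BB_r)$ is a connected subset of the circle; denote its length by $|I|$.

By Sard's theorem, almost every $t\in I$ is a regular value of $\theta$. For such $t$, Lemma \ref{lem:level} shows that $\theta^{-1}(t)$ contains an arc from a point of $\BB_r$ to a point outside $B_{1/3}(\xx_0)$, at which $\rho\geq1/3$. Along this arc $\rho$ is a $1$-Lipschitz function of arclength, so
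\[
\int_{\theta^{-1}(t)\cap\Omega}\rho^{-1}\,d\HH^1\geq\int_r^{1/3}\frac{ds}s=L.
\]
Integrate over $t\in I$. The coarea formula and the Cauchy--Schwarz inequality, followed by \eqref{eqn:energy}, \eqref{eqn:totalcurv} and Lemma \ref{lem:area}, give
\[
\abs{I}L\leq\int_\Omega\frac{\abs{\nabla\theta}}\rho\,d\HH^2
\leq\left(2\kappa_0\right)^{1/2}\left(\left(2\pi+\frac{\kappa_0}2\right)L\right)^{1/2}=\omega(r)L.
\]
Thus $|I|\leq\omega(r)$. For $\xx\in\BB_r$, the component of $\nn(\xx)\times\nn(\xx_0)$ in the direction of $\vv$ equals $w(\xx)w(\xx_0)\sin(\theta(\xx_0)-\theta(\xx))$, whose absolute value is at most $|I|$.
\end{proof}

It remains to find enough admissible vectors. This is the only use of \eqref{eqn:mc}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:shrinker}, \eqref{eqn:mc} and $|\xx_0|\geq24$, at every point $\xx\in\Sigma$ we have
\[
\abs{\la\nn,\xx_0\ra}\leq2\abs{H}+\abs{\xx-\xx_0}\leq\frac{\abs{\xx_0}+1}5+1\leq\frac{\abs{\xx_0}}4.
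\]
Let $\ee=\xx_0/|\xx_0|$, let $\av$ be any unit vector, and set $\vv_\pm=4\ee\pm\av$. Then $|\la\nn,\vv_\pm\ra|\leq2$ and $3\leq|\vv_\pm|\leq5$, so both vectors are admissible. Since $\av=(\vv_+-\vv_-)/2$ is arbitrary, Lemma \ref{lem:osc} yields
\begin{equation}\label{eqn:modulus}
\abs{\nn(\xx)\times\nn(\xx_0)}\leq5\,\omega(r)\quad\mbox{for $0<r<1/3$ and $\xx\in\BB_r$}.
\end{equation}

Take $r=2r_0$, so that $5\,\omega(r)=\delta_0/2$ by \eqref{eqn:constants}. The angle $\alpha$ between $\nn$ and $\nn(\xx_0)$ vanishes at $\xx_0$ and satisfies $\sin\alpha\leq\delta_0/2$ on the connected set $\BB_r$. Hence $\alpha<\pi/6$ on $\BB_r$, and there
\[
\cos\alpha>\frac34\quad\mbox{and}\quad\tan\alpha<\delta_0.
\]

Regard $T_{\xx_0}\Sigma$ as a plane through $\xx_0$, and let $\Pi$ be the orthogonal projection onto it. On $\BB_r$ the map $\Pi$ is a local diffeomorphism with $|d\Pi(\xi)|\geq\frac34|\xi|$ for all tangent vectors $\xi$. Let $D\subset T_{\xx_0}\Sigma$ be the open disk of radius $3r/4$ about $\xx_0$. A segment in $D$ of length $l$ starting at $\xx_0$ lifts to a curve in $\BB_r$ starting at $\xx_0$, because every partial lift stays in the compact subset $\{\rho\leq4l/3\}$ of $\BB_r$. The lift depends smoothly on the segment. So the endpoints of the lifts form an open subset $G$ of $\Sigma$, which is the graph of a smooth function $u$ on $D$ with $|\nabla u|=\tan\alpha<\delta_0$.

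Since $r_0<3r/4$, the part of $G$ over the closed disk of radius $r_0$ is compact, and it contains $G\cap B_{r_0}(\xx_0)$. Thus $G\cap B_{r_0}(\xx_0)$ is both open and closed in $\Sigma\cap B_{r_0}(\xx_0)$. It therefore contains the component through $\xx_0$, which proves the theorem.
\end{proof}

\begin{remark}
Every self-shrinker satisfies $|H|\leq|\xx|/2$, and the same proof works for any fixed $\epsilon_0<1/2$, with $R_0=R_0(\epsilon_0)$ and $r_0=r_0(\epsilon_0,\kappa_0,\delta_0)$. Indeed, if $R_0$ and $M$ are large in terms of $\epsilon_0$, then $w\geq w_0(\epsilon_0)>0$ for all the axes $M\ee\pm\av$. One then replaces the radius $1/3$ by $w_0/2$, and \eqref{eqn:energy} by $|\nabla\theta|\leq|A|/w_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CM} T.H. Colding and W.P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. (2) 175 (2012), no. 2, 755--833.

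\bibitem{DXY} Q. Ding, Y.L. Xin, and L. Yang, \emph{The rigidity theorems of self shrinkers via Gauss maps}, Adv. Math. 303 (2016), 151--174, arXiv: 1203.1096.

\bibitem{F} F. Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. 13 (1941), 293--346.

\bibitem{Ha} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964), 705--727.

\bibitem{Ho} H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. 2 (1935), 50--62.

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), no. 1, 285--299.

\bibitem{I} T. Ilmanen, \emph{Lectures on mean curvature flow and related equations}, Lecture notes (1998), arXiv: 2601.21952.

\bibitem{L} H. Lebesgue, \emph{Sur le probl\`eme de Dirichlet}, Rend. Circ. Mat. Palermo 24 (1907), 371--402.

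\bibitem{S} B. Solomon, \emph{Harmonic maps to spheres}, J. Differential Geom. 21 (1985), no. 2, 151--162.

\bibitem{Wa1} L. Wang, \emph{Geometry of two-dimensional self-shrinkers}, Preprint (2015), arXiv: 1505.00133.

\bibitem{Wa2} L. Wang, \emph{Asymptotic structure of self-shrinkers}, Preprint (2016), arXiv: 1610.04904.

\end{thebibliography}
\end{document}
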